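\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fa}{\operatorname{fa}}
\newcommand{\Tube}{\operatorname{Tube}}
\newcommand{\corr}{\operatorname{corr}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Mr}{M_{\mathrm{red}}}
\newcommand{\Mb}{M_{\mathrm{blue}}}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Singular partial correlation hypersurfaces]{Which partial correlation
hypersurfaces\\ are singular?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a combinatorial condition that is necessary and sufficient for a
partial correlation hypersurface of a directed Gaussian graphical model to have
a real singular point. This completes a sufficient condition for nonsingularity
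due to Draisma. Deciding singularity is NP-complete, already with two
conditioning variables. Nevertheless, for every pair of adjacent vertices we
determine the order of the volume of the $\lambda$-tube around the
hypersurface: it is $\lambda$ or $\lambda\log(1/\lambda)$, and two d-separation
tests decide which.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

\subsection*{DAGs}
Throughout, $G$ is a finite directed acyclic graph (DAG) with vertices $V$ and
arrows $D$. If $u\to v$ is an arrow, then $u$ is a \emph{parent} of $v$, $v$ is
a \emph{child} of $u$, and the two are \emph{adjacent}. The \emph{family}
$\fa(v)$ consists of $v$ and its parents. Paths follow the arrows unless stated
otherwise, and may have length $0$. If a path of positive length leads from $u$
to $v$, then $u$ is \emph{above} $v$ and $v$ is \emph{below} $u$. We abbreviate
$S\cup\{v\}$ to $S+v$ and $S\setminus\{v\}$ to $S-v$.

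\subsection*{Directed Gaussian graphical models}
A point $a\in\RR^D$ determines a Gaussian vector $(X_v)_{v\in V}$ through the
equations
\[ X_v=\sum_{u:u\to v}a_{uv}X_u+\epsilon_v, \]
in which the $\epsilon_v$ are independent and standard normal. Collect the
$a_{uv}$ in a $V\times V$ matrix $A$, with zeros at the positions outside $D$.
The covariance matrix of $X$ is then $\Sigma=(I-A)^{-T}(I-A)^{-1}$. Square
brackets denote submatrices.

\subsection*{Partial correlation hypersurfaces}
Fix two vertices $i_0\neq j_0$ and a set $S\subseteq V$ containing neither. The
partial correlation $\corr(i_0,j_0|S)$ is the correlation of $X_{i_0}$ and
$X_{j_0}$ conditional on $(X_s)_{s\in S}$. It has the same zero set
$H_f\subseteq\RR^D$ as the polynomial
\[ f:=\det\Sigma[S+i_0,S+j_0]. \]
As in \cite{LUSB,Dra}, a \emph{singular point} of $H_f$ is a real point at
which $f$ and all its first partial derivatives vanish, and $H_f$ is
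\emph{singular} if it has such a point.

The set $S$ \emph{d-separates} $i_0$ from $j_0$ if every path between them in
the underlying undirected graph has an interior vertex $v$ of one of two kinds:
a collider ${\to v\leftarrow}$ that is neither in $S$ nor above an element of
$S$, or a non-collider in $S$. This happens if and only if $f$ is the zero
polynomial; see \cite[\S2.3.4]{SGS} and \cite[\S1]{LUSB}.

Lin, Uhler, Sturmfels and B\"uhlmann \cite{LUSB} studied the singularities of
$H_f$ because they govern the size of
\[ \Tube(\lambda):=\{a\in\RR^D : |\corr(i_0,j_0|S)|\leq\lambda\}, \]
the region in which a test with threshold $\lambda$ reports conditional
independence. For a compact neighbourhood $Q$ of the origin in $\RR^D$, let
$\Vol_Q(\lambda)$ be the Lebesgue measure of $Q\cap\Tube(\lambda)$. The symbols
$O$ and $\asymp$ refer to $\lambda\to0$, with constants that may depend on $G$
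and $Q$.

\subsection*{Main results}
Our criterion for singularity uses the following colourings.

\begin{de} \label{de:pattern}
Colour some of the vertices in $V\setminus S$, using any number of colours, so
that $i_0$ is red and $j_0$ is blue. Also choose sets $\Mr,\Mb\subseteq V$,
whose elements are called \emph{marked} and need not be coloured. These data
form a \emph{pattern} if the following hold for both
$(c,o)=(\mathrm{red},i_0)$ and $(c,o)=(\mathrm{blue},j_0)$.
\begin{enumerate}
\item[(P1)] For $v\in M_c$, every coloured vertex in $\fa(v)$ has colour $c$.
\item[(P2)] Every vertex in $M_c\setminus(S+o)$ has a child in $M_c$.
\item[(P3)] For every $v\in M_c$ there are $v_0,\ldots,v_k=v$ in $M_c$, with
$k\geq0$, such that $o\in\fa(v_0)$ and $\fa(v_{l-1})\cap\fa(v_l)$ contains a
coloured vertex for $l=1,\ldots,k$.
\item[(P4)] Every coloured, unmarked vertex has a parent of its own colour, or
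two coloured parents whose colours differ from each other.
\end{enumerate}
\end{de}

\begin{thm} \label{thm:main}
For all $G,i_0,j_0,S$, the hypersurface $H_f$ is singular if and only if a
pattern exists.
\end{thm}

By the rescaling argument in \cite[\S2]{Dra}, the same criterion holds when the
variances of the $\epsilon_v$ are free parameters. If $i_0$ and $j_0$ are not
adjacent, then colouring only these two vertices and taking $\Mr=\{i_0\}$ and
$\Mb=\{j_0\}$ gives a pattern. By symmetry, the case of interest is therefore
$i_0\to j_0$.

\begin{cor} \label{cor:sufficient}
Let $i_0\to j_0$. Each of the following implies that $H_f$ is nonsingular.
\begin{enumerate}
\item[(a)] Every path from $j_0$ to an element of $S$ contains a child of $i_0$
other than $j_0$.
\item[(b)] For every $v$ equal to or above $j_0$, the parents of $v$ outside
$S$ are pairwise adjacent.
\end{enumerate}
\end{cor}

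The strongest earlier criterion known to us is Draisma's theorem \cite{Dra}:
$H_f$ is nonsingular if $i_0\to j_0$ and $i_0\to s$ for all $s\in S$ below
$j_0$. This is the special case of (a) in which the last vertex of every such
path is a child of $i_0$. It settled the case of complete DAGs, which had been
verified on at most six vertices in \cite[Theorem 4.1]{LUSB}. Part (b) extends
that case in another direction, since it covers all arrows and all $S$ in any
DAG without v-structures. In related work, Drton, Henckel, Hollering and Misra
\cite{DHHM} use the factorisation of $f$ to study the further independences that
hold on $H_f$.

Unless $\mathrm{P}=\mathrm{NP}$, the existence of a pattern cannot be replaced
by a condition that is testable in polynomial time.

\begin{thm} \label{thm:np}
Deciding from $G,i_0,j_0,S$ whether $H_f$ is singular is NP-complete, even when
$i_0\to j_0$ and $|S|=2$. It can be done in polynomial time when $|S|\leq1$,
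and also when $i_0\to j_0$ and all parents of $i_0$ lie in $S$.
\end{thm}

The order of the tube volume is much easier to find. Let $G^*$ arise from $G$
by adding a vertex $j^*$ and replacing each arrow $j_0\to w$ by $j^*\to w$.
This is the node splitting of Richardson and Robins \cite{RR}. Call
$(i_0,j_0,S)$ \emph{critical} if, in $G^*$, the set $S$ d-separates $j^*$ from
$i_0$ but not from $j_0$.

\begin{thm} \label{thm:volume}
Let $i_0\to j_0$, and let $Q$ be a compact neighbourhood of the origin.
\begin{enumerate}
\item If $(i_0,j_0,S)$ is not critical, then $\Vol_Q(\lambda)\asymp\lambda$,
whether or not $H_f$ is singular.
\item If $(i_0,j_0,S)$ is critical, then $H_f$ is the union of two nonsingular
hypersurfaces with a nonempty, transversal intersection. We have
$\Vol_Q(\lambda)=O(\lambda\log(1/\lambda))$, and
$\Vol_Q(\lambda)\asymp\lambda\log(1/\lambda)$ if the interior of $Q$ meets that
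intersection.
\end{enumerate}
\end{thm}

In the language of \cite{LUSB}, the real log canonical threshold of $f$ on a
sufficiently large ball is thus $(1,2)$ for critical triples, and $(1,1)$ for
all other triples with $i_0\to j_0$.

The proof in \cite{Dra} uses trek systems to place a principal minor of $\Sigma$
in the Jacobian ideal of $f$. We work instead with the inverse of $\Sigma$, as
in \cite{LUSB}, and show that singularity of a point depends only on the
supports of four vectors. A sum of squares restricts these supports, and a
network flow realises the ones that remain.

\subsection*{Organisation}
Section~\ref{sec:background} collects the linear algebra that we need.
Theorem~\ref{thm:main} and its corollary are proved in Section~\ref{sec:main},
Theorem~\ref{thm:np} in Section~\ref{sec:np}, and Theorem~\ref{thm:volume} in
Section~\ref{sec:volume}. Section~\ref{sec:pc} contains an application and
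examples.

\section{Background} \label{sec:background}

\subsection*{The conditional covariance matrix}
Put $U:=V\setminus S$ and $B:=(I-A)[U,V]$. Since
$\Sigma^{-1}=(I-A)(I-A)^T$, the matrix $BB^T=\Sigma^{-1}[U,U]$ is positive
definite. Its inverse is the Schur complement
\[ C:=(BB^T)^{-1}=\Sigma[U,U]-\Sigma[U,S]\,\Sigma[S,S]^{-1}\,\Sigma[S,U], \]
which is the covariance matrix of $(X_u)_{u\in U}$ given $(X_s)_{s\in S}$. Hence
\[ f=\pm\det\Sigma[S,S]\cdot C_{i_0j_0},\qquad
\corr(i_0,j_0|S)=\frac{C_{i_0j_0}}{\sqrt{C_{i_0i_0}C_{j_0j_0}}}. \]
In particular, the singular points of $H_f$ are the common zeros of
$C_{i_0j_0}$ and its first partial derivatives.

\subsection*{Four vectors}
Write $e_v$ for the standard basis vectors, and define
\[ x:=Ce_{i_0},\qquad y:=Ce_{j_0},\qquad \xi:=B^Tx,\qquad \eta:=B^Ty. \]
We also set $x_s=y_s=0$ for $s\in S$. Then $x_{i_0}>0$, $y_{j_0}>0$, and
\begin{equation} \label{eq:c}
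C_{i_0j_0}=x_{j_0}=y_{i_0}=\xi^T\eta.
\end{equation}
In coordinates, the definitions of $\xi,\eta$ and the identities
$B\xi=e_{i_0}$, $B\eta=e_{j_0}$ read
\begin{align}
x_v-\xi_v&=\sum_{u:u\to v}a_{uv}x_u, &
y_v-\eta_v&=\sum_{u:u\to v}a_{uv}y_u &&(v\in V), \label{eq:in}\\
\xi_u-\delta_{ui_0}&=\sum_{v:u\to v}a_{uv}\xi_v, &
\eta_u-\delta_{uj_0}&=\sum_{v:u\to v}a_{uv}\eta_v &&(u\in U). \label{eq:out}
\end{align}
We have $dC=-C(dB\,B^T+B\,dB^T)C$. The derivative of $B$ with respect to
$a_{uv}$ is $-e_ue_v^T$ if $u\in U$, and zero if $u\in S$. In both cases,
\begin{equation} \label{eq:gradient}
\frac{\partial C_{i_0j_0}}{\partial a_{uv}}=x_u\eta_v+y_u\xi_v.
\end{equation}

\subsection*{A projection formula}
Let $r_u:=e_u-\sum_{v:u\to v}a_{uv}e_v\in\RR^V$ be the transpose of row $u$ of
$I-A$. Put $R:=U\setminus\{i_0,j_0\}$, and let $\Pi$ be the orthogonal
projection of $\RR^V$ onto $\{r_u:u\in R\}^\perp$. The $r_u$ are always
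linearly independent, so the entries of $\Pi$ are rational functions without
real poles. They involve only the $a_{uv}$ with $u\in R$.

The inverse of $C[\{i_0,j_0\},\{i_0,j_0\}]$ is the Schur complement of the
$R\times R$ block in the Gram matrix $BB^T$, and this is the Gram matrix of
$\Pi r_{i_0}$ and $\Pi r_{j_0}$. Therefore
\begin{equation} \label{eq:h}
\corr(i_0,j_0|S)=\frac{-h}{\|\Pi r_{i_0}\|\,\|\Pi r_{j_0}\|},
\qquad\text{where } h:=r_{i_0}^T\Pi r_{j_0}.
\end{equation}

\section{Proof of the singularity criterion} \label{sec:main}

The first lemma shows that the two terms in \eqref{eq:gradient} vanish
separately at a singular point.

\begin{lm} \label{lm:support}
A point $a\in\RR^D$ is a singular point of $H_f$ if and only if
\begin{equation} \label{eq:support}
x_u\eta_v=0\quad\text{and}\quad y_u\xi_v=0\qquad
\text{for all } v\in V \text{ and } u\in\fa(v).
\end{equation}
\end{lm}

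\begin{proof}
If \eqref{eq:support} holds, then all derivatives \eqref{eq:gradient} vanish.
Multiplying the first equation in \eqref{eq:in} by $\eta_v$ gives
$\xi_v\eta_v=0$ for all $v$, so $C_{i_0j_0}=0$ by \eqref{eq:c}.

Conversely, let $a$ be singular and put $\phi_{uv}:=x_u\eta_v+y_u\xi_v$. Then
$x_{j_0}=y_{i_0}=0$, and $\phi_{uv}=0$ whenever $u\to v$. For $u\in U$,
multiply the two equations \eqref{eq:out} by $y_u$ and $x_u$, respectively, and
add them. This gives
\[ \phi_{uu}=\sum_{v:u\to v}a_{uv}\phi_{uv}=0. \]
For $u\in S$ we have $\phi_{uu}=0$ by definition. Now multiply the two
equations \eqref{eq:in} by $\eta_v$ and $\xi_v$, respectively, and add them:
\[ \phi_{vv}-2\xi_v\eta_v=\sum_{u:u\to v}a_{uv}\phi_{uv}=0. \]
So $\xi_v\eta_v=0$. For $u\in\fa(v)$, one of the two terms of $\phi_{uv}$ is
therefore zero, and since $\phi_{uv}=0$, so is the other.
\end{proof}

\begin{lm} \label{lm:necessary}
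If $H_f$ is singular, then a pattern exists.
\end{lm}

\begin{proof}
Fix a singular point. As colours we use the lines through the origin in
$\RR^2$, with the first axis as red and the second axis as blue. Colour each
$v$ with $(x_v,y_v)\neq(0,0)$ by the line through $(x_v,y_v)$. No element of
$S$ is coloured, and by \eqref{eq:c} the vertex $i_0$ is red and $j_0$ is blue.
Let $\Mr$ and $\Mb$ be the supports of $\xi$ and $\eta$.

Then (P1) is \eqref{eq:support}, and (P2) follows from \eqref{eq:out}. If $v$
is coloured and unmarked, then by \eqref{eq:in} the nonzero vector $(x_v,y_v)$
lies in the span of the vectors of its parents. This gives (P4).

It remains to prove (P3), and by symmetry we only treat red. Let $M'$ be the
set of $v\in\Mr$ for which (P3) fails, and let $W'$ be the set of coloured
vertices in the families of the elements of $M'$. Then $i_0\notin W'$, and $W'$
is disjoint from $\fa(v)$ for all $v\in\Mr\setminus M'$. Let $x'\in\RR^U$ agree
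with $x$ on $W'$ and be zero elsewhere. The vector $B^Tx'$ agrees with $\xi$ on
$M'$ and vanishes on $\Mr\setminus M'$. Hence
\[ \sum_{v\in M'}\xi_v^2=\xi^TB^Tx'=(B\xi)^Tx'=x'_{i_0}=0. \]
Every term on the left is positive, so $M'$ is empty.
\end{proof}

For the converse we need two facts about an arbitrary pattern.

\begin{lm} \label{lm:supply}
In a pattern, $\Mr$ and $\Mb$ are disjoint. Every coloured, non-red vertex
outside $\Mb$ has a coloured, non-red parent. Consequently, some path of
coloured, non-red vertices leads from $\Mb$ to $j_0$. Likewise, some path of
coloured, non-blue vertices leads from $\Mr$ to $i_0$. In particular, $\Mr$ and
$\Mb$ are nonempty.
\end{lm}

\begin{proof}
By (P3), the family of a marked vertex contains a coloured vertex, so (P1)
gives disjointness. A coloured, non-red vertex is not in $\Mr$ by (P1). If it
is not in $\Mb$ either, then both alternatives in (P4) provide a coloured,
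non-red parent. Starting at $j_0$ and repeatedly passing to such a parent, we
reach $\Mb$ because $G$ is acyclic. The other path is found in the same way.
\end{proof}

Let $E_c$ be the set of pairs $(u,v)$ such that $v\in M_c$ and $u$ is a
coloured vertex in $\fa(v)$.

\begin{lm} \label{lm:flow}
For a pattern and $(c,o)$ as in Definition~\ref{de:pattern}, there are real
numbers $z_{uv}$, indexed by $(u,v)\in E_c$, such that
\begin{equation} \label{eq:flow}
\sum_{u:(u,v)\in E_c}z_{uv}=1\quad(v\in M_c),\qquad
\sum_{v:(u,v)\in E_c}z_{uv}=0\quad(u\neq o),
\end{equation}
and such that $z_{vv}\neq0$ for every coloured $v\in M_c$.
\end{lm}

\begin{proof}
Let $\Gamma$ be the bipartite graph, without isolated nodes, that has an edge
from $u^+$ to $v^-$ for each $(u,v)\in E_c$. By (P3), $\Gamma$ is connected as
an undirected graph, and it contains $o^+$ and all $v^-$ with $v\in M_c$. The
equations \eqref{eq:flow} describe the flows on $\Gamma$, with negative values
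allowed, that carry one unit from $o^+$ to each node $v^-$. By connectivity,
these flows form a nonempty affine space. A real affine space is not a finite
union of proper affine subspaces, so it suffices to find, for each coloured
$v\in M_c$ separately, a flow with $z_{vv}\neq0$.

If the edge $v^+v^-$ lies on an undirected cycle, then we can change $z_{vv}$ at
will by adding a circulation. Otherwise, deleting this edge splits $\Gamma$
into two components, and $|z_{vv}|$ is the number of nodes $w^-$ in the
component $\Gamma'$ that does not contain $o^+$. If $v^-\in\Gamma'$, this
number is positive. If $v^+\in\Gamma'$, then $v\neq o$, and $v\notin S$ because
$v$ is coloured. By (P2), $v$ has a child $w\in M_c$, and $w^-\in\Gamma'$. So
the number is positive again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of Lemma~\ref{lm:necessary}, we have to construct a singular point from
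a pattern. Choose numbers $z_{uv}$ as in Lemma~\ref{lm:flow} for both red and
blue; the two index sets are disjoint by Lemma~\ref{lm:supply}. Identify the
colours with distinct lines through the origin in $\RR^2$, red with the first
axis and blue with the second.

Define vectors $p_v=(\hat x_v,\hat y_v)$ as follows. If $v$ is uncoloured, then
$p_v=0$. If $v$ is coloured, then $p_v=(z_{vv},0)$ for $v\in\Mr$,
$p_v=(0,z_{vv})$ for $v\in\Mb$, and $p_v$ is any nonzero vector on the line of
$v$ for unmarked $v$. By (P1), $p_v$ spans the colour of $v$ in all three
cases. Using (P2), also fix a child $u'\in M_c$ of each uncoloured
$u\in M_c\setminus S$.

We now choose the weights of the arrows $u\to v$, one head $v$ at a time.
\begin{itemize}
\item If $v$ is unmarked, choose them so that
$p_v=\sum_{u:u\to v}a_{uv}p_u$. This is possible by (P4) if $v$ is coloured,
and trivially if it is not.
\item If $v\in\Mr$, put $a_{uv}:=-z_{uv}/\hat x_u$ when $u$ is coloured, and
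hence red. Put $a_{uv}:=1$ when $u$ is an uncoloured element of
$\Mr\setminus S$ with $u'=v$. Put $a_{uv}:=0$ for all other parents.
\item If $v\in\Mb$, do the same with $\hat y$ and $\Mb$.
\end{itemize}

Let $\chi\in\RR^V$ be the indicator vector of $\Mr$. We claim that
$B^T\hat x=\chi$. Indeed, the entry $\hat x_v-\sum_u a_{uv}\hat x_u$ is zero for
unmarked $v$ by construction. It is zero for $v\in\Mb$ because $\hat x$ vanishes
on $\fa(v)$ by (P1). For $v\in\Mr$ it equals $\sum_u z_{uv}=1$.

Next we claim that
\[ (B\chi)_u=\chi_u-\sum_{v\in\Mr:\,u\to v}a_{uv} \]
vanishes for all $u\in U-i_0$. If $u$ is red, it equals
$\hat x_u^{-1}\sum_v z_{uv}=0$. If $u$ has another colour, then by (P1) neither
$u$ nor any of its children lies in $\Mr$. If $u$ is uncoloured, the expression
is $1-1$ for $u\in\Mr$, and $0$ for $u\notin\Mr$.

Thus $BB^T\hat x$ is a multiple of $e_{i_0}$. Since $\hat x\neq0$, the vector
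$x$ is a multiple of $\hat x$, and $\xi$ is a multiple of $\chi$. In the same
way, $y$ is a multiple of $\hat y$, and $\eta$ is supported on $\Mb$. Now (P1)
implies \eqref{eq:support}, so $a$ is singular by Lemma~\ref{lm:support}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sufficient}]
Suppose that a pattern exists. We show that (a) and (b) both fail.

By (P1), no child of $i_0$ lies in $\Mb$; in particular $j_0\notin\Mb$. As
$\Mb$ is nonempty, (P3) shows that $j_0$ has a child in $\Mb$. By (P2), we can
walk from this child to $S$ inside $\Mb$. So (a) fails.

Call a coloured vertex \emph{mixed} if it has a parent of another colour. Since
$j_0$ is mixed, there is a mixed vertex $v$, equal to or above $j_0$, with no
mixed vertex above it. By (P1), $v$ is unmarked. In either alternative of (P4),
$v$ then has two parents of different colours. They lie outside $S$, and they
are not adjacent, since otherwise one of them would be mixed. So (b) fails.
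\end{proof}

\section{Proof of the complexity theorem} \label{sec:np}

A pattern can be verified in polynomial time, so by Theorem~\ref{thm:main} the
problem lies in NP. For nonadjacent $i_0,j_0$ the answer is always yes, and the
problem is symmetric in $i_0,j_0$. Hence Theorem~\ref{thm:np} follows from the
next two lemmas.

\begin{lm}
Deciding whether a pattern exists is NP-hard when $i_0\to j_0$ and $|S|=2$.
\end{lm}

\begin{proof}
We reduce from the satisfiability of formulas in conjunctive normal form
\cite{Cook}. Take a formula with $n\geq1$ variables and $q\geq1$ nonempty
clauses. For $k=1,\ldots,n$, let the layer $L_k$ consist of two vertices, the
two literals of the $k$-th variable. For $l=1,\ldots,q$, let the layer $K_l$
have a new vertex for each occurrence of a literal in the $l$-th clause. Add
vertices $m_1,m_2,i_0,j_0,s_1,s_2$, and put $S:=\{s_1,s_2\}$. Writing
$\Rightarrow$ for all arrows from one layer to the next, we take the following
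arrows:
\begin{itemize}
\item $m_1\Rightarrow K_1\Rightarrow\cdots\Rightarrow K_q\Rightarrow s_1$;
\item $m_2\Rightarrow L_1\Rightarrow\cdots\Rightarrow L_n\Rightarrow j_0$,
together with $j_0\to s_2$ and $m_2\to s_2$;
\item $m_1\to i_0$, $m_2\to i_0$, and $i_0\to v$ for all
$v\notin\{i_0,m_1,m_2,s_2\}$;
\item an arrow from each literal in $L_1\cup\cdots\cup L_n$ to each occurrence
of its negation.
\end{itemize}
The order $m_1,m_2,i_0,L_1,\ldots,L_n,j_0,K_1,\ldots,K_q,s_1,s_2$ shows that
this graph is acyclic.

Given a satisfying assignment, choose an occurrence $w_l\in K_l$ of a true
literal for every $l$. Colour $m_1,i_0,w_1,\ldots,w_q$ red. Colour $m_2$, $j_0$
and the true literals in the layers $L_k$ blue. Put
\[ \Mr:=\{m_1,w_1,\ldots,w_q,s_1\},\qquad \Mb:=\{m_2,s_2\}. \]
The only parent of $w_l$ in the layers $L_k$ is a false literal, which is
uncoloured. So (P1) holds. Conditions (P2) and (P4) are immediate. For (P3),
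note that $i_0$ lies in the families of $w_1,\ldots,w_q,s_1$, that
$m_1\in\fa(w_1)\cap\fa(m_1)$, that $j_0\in\fa(s_2)$, and that
$m_2\in\fa(s_2)\cap\fa(m_2)$.

Conversely, consider any pattern. By (P1) we have
$\Mb\subseteq\{m_1,m_2,s_2\}$, and then (P2) excludes $m_1$. The path of
coloured, non-red vertices to $j_0$ from Lemma~\ref{lm:supply} therefore starts
at $m_2$. It avoids $i_0$, so it contains exactly one literal from each $L_k$.
Declare these literals true. The vertex $m_2$ is coloured and in $\Mb$, hence
blue, and so $i_0\notin\Mr$ by (P1). The path of coloured, non-blue vertices
from $\Mr$ to $i_0$ must then start at $m_1$. Applying (P2) repeatedly from
$m_1$, we find a vertex $w_l\in K_l\cap\Mr$ for every $l$. By (P1), no true
literal is a parent of $w_l$. Hence $w_l$ is an occurrence of a true literal,
and the formula is satisfied.
\end{proof}

\begin{lm}
Let $i_0\to j_0$. If $|S|\leq1$, or if all parents of $i_0$ lie in $S$, then
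the existence of a pattern can be decided in polynomial time.
\end{lm}

\begin{proof}
Put $W_0:=V\setminus(S\cup\fa(i_0))$ and $M_0:=\{v:i_0\notin\fa(v)\}$. Note
that $j_0\in W_0\setminus M_0$. Call a pair $(W,M)$ with
$j_0\in W\subseteq W_0$ and $M\subseteq M_0$ \emph{good} if
\begin{enumerate}
\item[(i)] every $v\in W$ lies in $M$ or has a parent in $W$;
\item[(ii)] every $v\in M$ lies in $S$ or has a child in $M$; and
\item[(iii)] every $v\in M$ admits a sequence in $M$ as in (P3), with $o=j_0$
and with $W$ as the set of coloured vertices.
\end{enumerate}
A good pair gives a pattern: colour $W$ blue and $i_0$ red, and take $\Mb=M$
and $\Mr=\{i_0\}$.

Conversely, given a pattern, let $W$ be the set of coloured, non-red vertices
and let $M=\Mb$. By (P1)--(P3) and Lemma~\ref{lm:supply}, this pair is good
provided that $W$ contains no parent of $i_0$. That is clear if all parents of
$i_0$ lie in $S$. Suppose instead that $|S|\leq1$. The set $\Mb$ is nonempty and
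does not contain $j_0$, so it meets $S$ by (P2). The nonempty set $\Mr$ is
disjoint from $\Mb$, hence from $S$, and so it contains $i_0$ by (P2). By (P1),
all coloured parents of $i_0$ are red, as required.

To search for a good pair, start with $(W,M)=(W_0,M_0)$. As long as possible,
delete from $W$ a vertex violating (i), or from $M$ a vertex violating (ii) or
(iii). A vertex that satisfies one of these requirements still satisfies it
when $W$ and $M$ are enlarged. By induction, the current pair therefore always
contains every good pair. So a good pair exists if and only if $j_0$ is never
deleted. There are at most $2|V|$ deletions, and each is found by a graph
search.
\end{proof}

\section{Proof of the volume theorem} \label{sec:volume}

In this section $i_0\to j_0$, and we use the notation of \eqref{eq:h}. It was
observed in \cite{Dra} that $f$ has degree at most one in $a_{i_0j_0}$. We
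refine this to a normal form for $h$.

The vector $(I-A)^{-1}e_{j_0}$ lies in the image of $\Pi$ and has
$j_0$-coordinate $1$. Hence $\pi:=\Pi_{j_0j_0}=\|\Pi e_{j_0}\|^2$ is positive
on all of $\RR^D$. The matrix
\[ \Pi':=\Pi-\pi^{-1}\,\Pi e_{j_0}e_{j_0}^T\Pi \]
is the orthogonal projection onto $\{r_u:u\in R\}^\perp\cap e_{j_0}^\perp$. In
particular, $\Pi'e_{j_0}=0$. Substituting into the definition of $h$ gives
\begin{equation} \label{eq:normal}
h=t\alpha+g,
\end{equation}
where
\begin{align*}
t&:=\pi^{-1}r_{i_0}^T\Pi e_{j_0},\\
\alpha&:=e_{j_0}^T\Pi r_{j_0}=\pi-\sum_{w:j_0\to w}a_{j_0w}\Pi_{j_0w},\\
g&:=r_{i_0}^T\Pi'r_{j_0}=\sum_{w:j_0\to w}a_{j_0w}\gamma_w,
\qquad\gamma_w:=-r_{i_0}^T\Pi'e_w.
\end{align*}
The entries of $\Pi$, the functions $\gamma_w$, and the function
$t+a_{i_0j_0}$ involve neither $a_{i_0j_0}$ nor the weights of the arrows
leaving $j_0$.

\begin{lm} \label{lm:critical}
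The triple $(i_0,j_0,S)$ is critical if and only if $g$ vanishes identically
and $\alpha$ has a real zero.
\end{lm}

\begin{proof}
Identify the parameters of $G^*$ with those of $G$. In $G^*$, the row of $j_0$
is $e_{j_0}$, the row of $j^*$ is $e_{j^*}+r_{j_0}-e_{j_0}$, and the other rows
are the $r_u$. We apply \eqref{eq:h} to two triples in $G^*$. For
$(i_0,j^*,S)$, the projection is $\Pi'\oplus1$ on $\RR^V\oplus\RR e_{j^*}$, and
the role of $h$ is played by $g$. For $(j_0,j^*,S+i_0)$, the projection is
$\Pi\oplus1$, and the role of $h$ is played by $\alpha-\pi$.

The first triple shows that $g\equiv0$ if and only if $S$ d-separates $j^*$ from
$i_0$. Assume that this holds, and let $C^*$ be the conditional covariance
matrix for $G^*$ given $S$. Then $C^*_{i_0j^*}\equiv0$, so the conditional
covariance of $j_0$ and $j^*$ given $S+i_0$ equals
\[ C^*_{j_0j^*}-C^*_{j_0i_0}C^*_{i_0j^*}/C^*_{i_0i_0}=C^*_{j_0j^*}. \]
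The second triple now shows that $S$ d-separates $j^*$ from $j_0$ if and only
if $\alpha\equiv\pi$. If $\alpha\equiv\pi$, then $\alpha$ has no real zero. If
$\alpha\neq\pi$ at some point, then multiplying all $a_{j_0w}$ by a suitable
common scalar produces a zero of $\alpha$.
\end{proof}

\begin{lm} \label{lm:local}
Near any real zero of $\alpha$ there are analytic coordinates
$(\tau,\alpha,b)$, where $b$ consists of all but two of the $a_{uv}$, in which
\[ h=\tau\alpha+g_0(b) \]
for a rational function $g_0$. If $g\equiv0$, then $\tau=t$ and $g_0\equiv0$.
If $g\not\equiv0$, then $g_0\not\equiv0$.
\end{lm}

\begin{proof}
Since $\pi>0$, at a zero of $\alpha$ we have $\Pi_{j_0w}\neq0$ for some child
$w$ of $j_0$. Let $b$ consist of the variables other than $a_{i_0j_0}$ and
$a_{j_0w}$, and put
\[ g_1:=-\gamma_w/\Pi_{j_0w},\qquad \tau:=t+g_1,\qquad g_0:=g-g_1\alpha. \]
Then $h=\tau\alpha+g_0$ by \eqref{eq:normal}. The coefficient of $a_{j_0w}$ in
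$g_0$ is $\gamma_w+g_1\Pi_{j_0w}=0$, so $g_0$ depends only on $b$. The Jacobian
determinant of $(\tau,\alpha)$ with respect to $(a_{i_0j_0},a_{j_0w})$ is
$\Pi_{j_0w}\neq0$, so $(\tau,\alpha,b)$ are local coordinates.

If $g\equiv0$, then $\gamma_w\equiv0$, and so $g_1$ and $g_0$ vanish.
Conversely, if $g_0\equiv0$, then $\Pi_{j_0w}\,g=-\gamma_w\alpha$ identically.
Setting the weights of all arrows leaving $j_0$ equal to zero gives
$\gamma_w\pi\equiv0$. Hence $g_1\equiv0$ and $g=g_0\equiv0$.
\end{proof}

\begin{lm} \label{lm:area}
Fix $\rho>0$, and let $F(\lambda,\mu)$ be the area of the set of
$(\tau,\alpha)\in[-\rho,\rho]^2$ with $|\tau\alpha+\mu|\leq\lambda$. Then
$F(\lambda,\mu)\leq F(\lambda,0)\asymp\lambda\log(1/\lambda)$. Moreover, there
is a constant $\kappa$ such that
\[ F(\lambda,\mu)\leq\kappa\lambda\bigl(1+\bigl|\log|\mu|\bigr|\bigr) \]
for all sufficiently small $\lambda>0$, uniformly in $\mu\neq0$.
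\end{lm}

\begin{proof}
For $0<\nu\leq\rho^2$, the part of the square where $0<\tau\alpha\leq\nu$ has
area $2\nu(1+\log(\rho^2/\nu))$. By differentiation and symmetry,
\[ F(\lambda,\mu)=\int_{-\mu-\lambda}^{-\mu+\lambda}
2\max\{0,\log(\rho^2/|\nu|)\}\,d\nu. \]
The integrand is a nonincreasing function of $|\nu|$, which proves the first
assertion. For $|\mu|\geq2\lambda$, the second follows because
$|\nu|\geq|\mu|/2$ on the interval of integration. For $|\mu|<2\lambda$, it
follows from the first, because $\log(1/\lambda)\leq\log(2/|\mu|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
The denominator in \eqref{eq:h} lies between two positive constants on $Q$, so
we may replace $\Tube(\lambda)$ by $\{|h|\leq\lambda\}$. By compactness, it
suffices to prove the upper bounds on a small neighbourhood of each point. On
such a neighbourhood, a change of coordinates alters volumes by a bounded
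factor.

At a point with $\alpha\neq0$ we have
$\partial h/\partial a_{i_0j_0}=-\alpha\neq0$, so $h$ can serve as a local
coordinate. A small neighbourhood then contributes $O(\lambda)$, and it
contributes $\asymp\lambda$ if $h$ vanishes at the point. At the origin we have
$h=0$ and $\alpha=1$. Hence $\Vol_Q(\lambda)$ is always at least a positive
constant times $\lambda$.

At a point with $\alpha=0$ we use the coordinates of Lemma~\ref{lm:local}. A
small neighbourhood contributes at most a constant times
\begin{equation} \label{eq:integral}
\int_Z F(\lambda,g_0(b))\,db
\end{equation}
for some bounded box $Z$ and some $\rho$. By Lemma~\ref{lm:area}, this is
$O(\lambda\log(1/\lambda))$.

Suppose that the triple is not critical. If $\alpha$ has no real zero, then (1)
is already proved. Otherwise $g\not\equiv0$ by Lemma~\ref{lm:critical}, and so
each $g_0$ is a quotient of nonzero polynomials by Lemma~\ref{lm:local}. Since
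$\log|P|$ is locally integrable for every nonzero real polynomial $P$, the
second bound in Lemma~\ref{lm:area} shows that \eqref{eq:integral} is
$O(\lambda)$. This proves (1).

Suppose that the triple is critical. By Lemma~\ref{lm:critical}, $h=t\alpha$
and $\alpha$ has a real zero. Adjusting $a_{i_0j_0}$ there, we can make $t$
vanish without changing $\alpha$. The hypersurface $t=0$ is nonsingular because
$\partial t/\partial a_{i_0j_0}=-1$. By Lemma~\ref{lm:local}, the hypersurface
$\alpha=0$ is nonsingular and meets it transversally. A small coordinate box
around a common point contributes
$\asymp F(\lambda,0)\asymp\lambda\log(1/\lambda)$. This proves (2).
\end{proof}

\section{Implications for the PC algorithm} \label{sec:pc}

The PC algorithm \cite{SGS} starts from the complete undirected graph on $V$
and discards the edge between $i_0$ and $j_0$ when it finds a set $S$ with
$|\corr(i_0,j_0|S)|\leq\lambda$. Suppose that it is run on the exact partial
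correlations. Then it can discard an edge of $G$ only if $a$ lies in one of the
finitely many tubes that belong to adjacent pairs, and
Theorem~\ref{thm:volume} applies to all of these.

\begin{cor}
For every DAG $G$ and every compact $Q\subseteq\RR^D$, the parameters in $Q$ for
which the algorithm discards an edge of $G$ have volume
$O(\lambda\log(1/\lambda))$. If no triple $(i_0,j_0,S)$ with $i_0\to j_0$ is
critical, then they have volume $O(\lambda)$.
\end{cor}

This concerns a fixed graph. For fixed $\lambda$ and growing graphs the tubes
can fill most of the parameter space \cite{URBY}. Draisma \cite[\S4]{Dra}
suggested giving priority to tests whose hypersurfaces are nonsingular. As far
as the order in $\lambda$ is concerned, it is enough to avoid the critical
triples, and for a given DAG these can be recognised in linear time \cite{GVP}.

We end with three examples. The first shows that a singular hypersurface can
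have either order of tube volume.

\begin{ex}
Take the arrows $1\to3$, $2\to3$, $2\to4$, $3\to4$, $1\to5$ and $3\to5$, with
$i_0=1$ and $j_0=3$. Colour $1$ red and $2,3$ blue, and put $\Mr=\{1\}$ and
$\Mb=\{2,4\}$. This is a pattern both for $S=\{4\}$ and for $S=\{4,5\}$, so
$H_f$ is singular in both cases. For $S=\{4\}$ the triple is critical, and
\[ \pm f=a_{13}(1+a_{24}^2+a_{23}a_{24}a_{34}); \]
compare \cite[Example 4.8]{LUSB}. For $S=\{4,5\}$ we get
\[ \pm f=a_{13}(1+a_{24}^2+a_{23}a_{24}a_{34})
-a_{15}a_{35}(1+a_{23}^2+a_{24}^2). \]
Now $j^*\to5\leftarrow1$ shows that the triple is not critical, and the tube
volume is of order $\lambda$. \hfill$\clubsuit$
\end{ex}

\begin{ex}
Two colours do not suffice in Definition~\ref{de:pattern}. Let
$S=\{s_1,s_2\}$, let $m_1,m_2$ have no parents, and give the other vertices the
following parents:
\[ w:\ m_1,m_2;\quad i_0:\ w,m_2;\quad j_0:\ w,i_0;\quad
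s_1:\ m_1,i_0;\quad s_2:\ m_2,j_0. \]
Colour $m_1,i_0$ red, $m_2,j_0$ blue and $w$ green, and put $\Mr=\{m_1,s_1\}$
and $\Mb=\{m_2,s_2\}$. This is a pattern, so $H_f$ is singular.

In any pattern, (P1) excludes $i_0,j_0,s_1$ from $\Mb$, and then (P2) excludes
$w$ and $m_1$. The non-red path of Lemma~\ref{lm:supply} is therefore
$m_2\to w\to j_0$, and $m_2$ is blue. By (P1), $w,i_0\notin\Mr$, so the non-blue
path is $m_1\to w\to i_0$. Thus $w$ must have a third colour. The mechanism is
that of the butterfly network in network coding \cite{ACLY}: the vertex $w$
transmits a combination of two signals, and each of $i_0,j_0$ subtracts one of
them. \hfill$\clubsuit$
\end{ex}

\begin{ex}
Adjacency is essential in Theorem~\ref{thm:volume}: without it, infinitely many
exponents of $\lambda$ occur. Fix $k\geq1$ and $S=\{s_1,\ldots,s_k\}$. Take
arrows $w_l\to s_l$, with weights $c_l$, for $l=1,\ldots,k$. Add $i_0\to w_1$
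and $j_0\to w_k$, and for $l<k$ add
\[ w_l\leftarrow u_l\to s_{l+1},\qquad s_l\leftarrow v_l\to w_{l+1}. \]
The covariance matrix of the variables indexed by $i_0,s_1,\ldots,s_k,j_0$ is
tridiagonal, so $\pm f$ is the product of its superdiagonal entries:
\[ \pm f=a_{i_0w_1}a_{j_0w_k}\,c_1c_k\prod_{l=1}^{k-1}
\bigl(c_l\,a_{u_lw_l}a_{u_ls_{l+1}}+c_{l+1}\,a_{v_ls_l}a_{v_lw_{l+1}}\bigr). \]
This is homogeneous of degree $k+1$ in $c_1,\ldots,c_k$. Hence
$\Vol_Q(\lambda)$ is at least a positive constant times $\lambda^{k/(k+1)}$.

Now let $0<\theta<k/(k+1)$, and integrate $|f|^{-\theta}$ over a cube in all
variables except the $c_l$. The result is at most a constant times
\[ \Bigl(|c_1c_k|\prod_{l<k}\max\{|c_l|,|c_{l+1}|\}\Bigr)^{-\theta}
\leq\prod_{l=1}^k|c_l|^{-\theta(k+1)/k}, \]
where we used $\max\{|c_l|,|c_{l+1}|\}\geq|c_l|^{l/k}|c_{l+1}|^{1-l/k}$. The
right-hand side is locally integrable, so
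$\Vol_Q(\lambda)=O(\lambda^\theta)$ by Markov's inequality. The exponent is
therefore exactly $k/(k+1)$. We leave open the determination of the exponent
for general nonadjacent pairs. \hfill$\clubsuit$
\end{ex}

\end{document}
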